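\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\mbi}{\mathbf{i}}
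\newcommand{\sv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mrd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eqlaw}{\stackrel{\mathrm{law}}{=}}

\title{A sharp criterion for norm inflation in a non-linear heat equation with Gaussian initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the system $\partial_t u=\Delta u+B(u,Du)+P(u)$ on the torus, with $B$ bilinear and not a total derivative, and $P$ at most cubic. Chevyrev proved that the sum of two suitably coupled copies of a Gaussian Fourier series $X$ produces norm inflation when the variances of $X$ lie in a narrow window. We remove both ends of this window. Under a non-degeneracy condition, which holds for all radial variances and, for the DeTurck--Yang--Mills heat flow, for all variances, such a coupling exists if and only if $X\notin H^{-1/2}$, and norm inflation then holds almost surely. For radial variances, Chevyrev's original coupling also gives norm inflation in this whole range, which includes critical and supercritical fields such as the Gaussian free field in dimension $d\geq4$. As a consequence, we determine the scaling subcritical Besov spaces in which norm inflation occurs; for $B^{-1/2}_{\infty,q}$ it occurs exactly when $q>2$. Finally, we show that the ill-posedness of the Yang--Mills heat flow in Banach spaces carrying the free field persists modulo gauge.
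\end{abstract}

\section{Introduction}\label{sec:intro}

This article concerns the equation
\begin{equation}\label{eq:PDE}
\partial_t u=\Delta u+B(u,Du)+P(u)\;,\qquad u(0,\cdot)=u_0\;,
\end{equation}
on $\T^d=\R^d/2\pi\Z^d$. The unknown takes values in $E=\R^m$, the map $P\colon E\to E$ is a polynomial of degree at most three, and $B(u,Du)=\sum_{i=1}^dB_i(u,\partial_iu)$ with $B_i\colon E\times E\to E$ bilinear. A smooth $u_0$ generates a unique maximal smooth solution, and we say that the solution \emph{exists on $[0,T]$} if its lifetime exceeds $T$. We write $\Pi_0f$ for the spatial mean of $f$. The antisymmetric part of $B$ is recorded by
\[
A^i(y,z)=B_i(y,z)-B_i(z,y)\;,\qquad A_\xi=\sum_{i=1}^d\xi_iA^i\quad(\xi\in\R^d)\;,
\]
so that $B$ is a total derivative precisely when all the $A^i$ vanish.

Let $X$ be an $E$-valued Gaussian Fourier series (GFS) with variances $\sigma^2(k)$, $k\in\Z^d$, and let $X^N$ be its truncation to frequencies $|k|\leq N$; definitions are given in Section~\ref{sec:prelim}. Chevyrev~\cite{Che} considered $B$ which is not a total derivative, and variances satisfying, for large $k$,
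\begin{equation}\label{eq:window}
\frac{|k|^{1-d}}{\log|k|\,\log\log|k|}\lesssim\sigma^2(k)\lesssim|k|^{1-d}\;.
\end{equation}
He constructed a copy $Y\eqlaw X$ for which the mean of the solution started from $X^N+Y^N$ becomes arbitrarily large in arbitrarily short time, with probability tending to one. He also remarked that the upper exponent can be raised by a small amount.

We replace~\eqref{eq:window} by the condition
\begin{equation}\label{eq:div}
\sum_{k\neq0}\frac{\sigma^2(k)}{|k|}=\infty\;,
\end{equation}
which says that $X\notin H^{-1/2}$ almost surely, and we show that this condition is also necessary. Call $\sigma^2$ \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates of $k$, as is the case for radial $\sigma^2$. We assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item\label{h:a} $\sigma^2$ is symmetric and $B$ is not a total derivative.
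\item\label{h:b} $\sigma^2$ is arbitrary and $A_\xi\neq0$ for every $\xi\in\R^d\setminus\{0\}$.
\end{enumerate}

\begin{theorem}\label{thm:dichotomy}
Assume \ref{h:a} or \ref{h:b}. Given $Y\eqlaw X$, let $u^{(N)}$ solve~\eqref{eq:PDE} with $u_0=X^N+Y^N$.
\begin{enumerate}[label=(\roman*)]
\item If~\eqref{eq:div} holds, then there exist $Y\eqlaw X$ and times $T_N\to0$ such that, almost surely, $u^{(N)}$ exists on $[0,T_N]$ for all large $N$ and $|\Pi_0u^{(N)}_{T_N}|\to\infty$.
\item If~\eqref{eq:div} fails, then for every $Y\eqlaw X$ there is almost surely a $T>0$ such that all the $u^{(N)}$ exist on $[0,T]$ and converge in $C([0,T],H^{-1/2})$.
\end{enumerate}
\end{theorem}

Part (i) is proved under the weaker Assumption~\ref{ass:cone}, which follows from the lower bound in~\eqref{eq:window} alone. It therefore contains~\cite[Thm.~1.1]{Che} and upgrades it to almost sure divergence. Some non-degeneracy is unavoidable, see Remark~\ref{rem:degenerate}.

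The field $Y$ in part (i) is designed to cancel most of $X$. The coupling of~\cite{Che}, recalled in Definition~\ref{def:Y}, cancels nothing, and $X+Y$ is then as rough as $X$. Our second result is that this coupling needs no upper bound on the variances either.

\begin{theorem}\label{thm:rough}
Assume \ref{h:a} and~\eqref{eq:div}, and let $Y$ be as in Definition~\ref{def:Y}. Then there exist $T_N\to0$ and $L_N\to\infty$ such that
\[
\lim_{N\to\infty}\P\big[u^{(N)}\text{ exists on }[0,T_N]\text{ and }|\Pi_0u^{(N)}_{T_N}|\geq L_N\big]=1\;.
\]
If $\sigma^2(k)\asymp|k|^{2\alpha-d}$ for $k\neq0$, where $\alpha>\frac12$, one can take $L_N=N^\beta$ for any $0<\beta<\min\{2\alpha-1,1\}$.
\end{theorem}

\begin{remark}
The scaling critical regularity for~\eqref{eq:PDE} corresponds to $\alpha=1$. Theorem~\ref{thm:rough} covers the Gaussian free field (GFF), $\sigma^2(k)=|k|^{-2}$, in every dimension $d\geq3$, and white noise in every dimension. In contrast with Theorem~\ref{thm:dichotomy}, we prove divergence here only in probability.
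\end{remark}

In the opposite direction, local solutions are known to exist for the GFF on $\T^3$~\cite{CC,CCHS} and for broad classes of random fields in the full subcritical regime~\cite{CM24,CM26}. The most general of these results~\cite{CM26} assumes a reflection symmetry of the law, which the fields $X+Y$ above violate.

We turn to the consequences for function spaces. Let $(\CI,\|\cdot\|)$ be a Banach space with continuous inclusions $C^\infty(\T^d,\R)\subset\CI\subset\mathcal S'(\T^d,\R)$. Following~\cite{Che}, $\CI$ \emph{carries} the GFS with variances $\sigma^2$ if the truncations of a real such GFS converge in $\CI$ in probability. There is \emph{norm inflation at} $x\in\CI^m$ if, for each $\delta>0$, one can find a smooth $u_0$ and $t\in(0,\delta)$ such that $\|u_0-x\|<\delta$, the solution exists on $[0,t]$, and $|\Pi_0u_t|>\delta^{-1}$.

\begin{corollary}\label{cor:Banach}
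Assume \ref{h:a} or \ref{h:b}. If~\eqref{eq:div} holds and $\CI$ carries the GFS with variances $\sigma^2$, then there is norm inflation at every point in the closure of the smooth functions in $\CI^m$. If~\eqref{eq:div} fails, then this GFS is carried by a Banach space in which~\eqref{eq:PDE} is locally well-posed.
\end{corollary}

Norm inflation in $B^{-1/2}_{\infty,\infty}$ was obtained in~\cite{Che}, where the spaces $B^{-1/2}_{\infty,q}$ with $q<\infty$ were left out of reach. Since~\eqref{eq:div} allows lacunary variances, we can settle these, and with them all Besov spaces above the scaling line $s=\frac dp-1$.

\begin{corollary}\label{cor:Besov}
Suppose $B$ is not a total derivative, and let $s\in\R$ and $p,q\in[1,\infty]$.
\begin{enumerate}[label=(\roman*)]
\item If $s<-\frac12$, or if $s=-\frac12$ and $q>2$, there is norm inflation at every point of $B^s_{p,q}$.
\item In all other cases with $s>\frac dp-1$, the space $B^s_{p,q}$ embeds into a space $B^{-1/2}_{r,2}$ in which \eqref{eq:PDE} is locally well-posed. In particular, there is norm inflation at no point.
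\end{enumerate}
\end{corollary}

The closest earlier statement is due to Chevyrev--Oh--Wang~\cite{COW}, who found the analogous threshold $q=3$ in $B^{-2/3}_{\infty,q}$ for the scalar cubic heat equation. We borrow from them the use of the heat flow characterisation of the endpoint space. According to~\cite{CM26}, deterministic norm inflation results on the scale $B^s_{\infty,\infty}$ also appear in the thesis of Mirsajjadi, which we have not seen. The index $q=2$ plays a similar role for other quadratic equations~\cite{IO,CN}. Expanding the solution in a power series and exploiting a transfer from high to low frequencies in its second term is a method of~\cite{BT,BP,IO,Kis,Oh}. The idea of rotating the phases of a Gaussian series goes back, through~\cite{Che}, to Lyons~\cite{Lyons}.

The motivating example in~\cite{Che} is the DeTurck--Yang--Mills heat flow (Example~\ref{ex:YM}). The mean of a connection is not gauge invariant, so norm inflation leaves open whether the flow could be continuous as a map into gauge orbits. Our last result excludes this. Let $E_0\subset E$ be the linear span of the vectors $A^i(y,z)$.

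\begin{theorem}\label{thm:shift}
Suppose $\CI$ carries a GFS with $\sigma^2(k)\gtrsim|k|^{1-d}$ for all large $k$. Let $x\in C^\infty(\T^d,E)$, and let $w$ be a smooth solution of~\eqref{eq:PDE} on $[0,t_1]$ such that $w_0-x$ takes values in $E_0$. Then for all $\delta>0$ and $t_0\in(0,t_1)$ there is a smooth $u_0$ whose solution exists on $[0,t_1]$ and satisfies
\[
\|u_0-x\|<\delta\;,\qquad\sup_{t\in[t_0,t_1]}|u_t-w_t|_{C^1}<\delta\;.
\]
\end{theorem}

For a compact semisimple Lie algebra one has $E_0=E$. Hence, if $d\geq3$ and $\CI$ carries the GFF, \emph{every} smooth solution of the flow is approximated at positive times by solutions which start arbitrarily close to $0$ in $\CI^m$. In particular, the Yang--Mills energy at a small positive time is not continuous at $0$. The mechanism is the parabolic counterpart of the pure area rough path (see~\cite{FH}). Modulated oscillations are used to generate a prescribed profile in a similar way in~\cite{CoP}.

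\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Fourier series and Besov spaces}

The torus has total mass one. We set $e_k=e^{\mbi\langle k,\cdot\rangle}$, write $f=\sum_k\hat f(k)e_k$ and $f^N=\sum_{|k|\leq N}\hat f(k)e_k$, and abbreviate $|\cdot|_{L^p}$ to $|\cdot|_p$. The standard basis of $E$ is $\sv_1,\ldots,\sv_m$. Multilinear maps are extended to complex vectors by complex multilinearity. The relation $a\lesssim b$ means $a\leq Cb$ for a constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

With $(\Delta_\ell)_{\ell\geq-1}$ the Littlewood--Paley blocks, the Besov norm $|f|_{B^s_{p,q}}$ is the $\ell^q$ norm of the sequence $2^{s\ell}|\Delta_\ell f|_p$. As in~\cite{Che}, $B^s_{p,q}$ denotes the completion of $C^\infty$ in this norm. We use the standard Besov embeddings freely, see~\cite{BCD}. The heat semigroup $\CP_t=e^{t\Delta}$ satisfies, for $1\leq r\leq p\leq\infty$ and $t\in(0,1]$,
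\begin{equation}\label{eq:heat}
|\CP_tf|_p+t^{1/2}|D\CP_tf|_p\lesssim t^{-\frac d2(\frac1r-\frac1p)}|f|_r\;.
\end{equation}

\subsection{Gaussian Fourier series}

\begin{definition}
Let $\sigma^2\colon\Z^d\to[0,\infty)$ be even and of at most polynomial growth. A \emph{real GFS} with variances $\sigma^2$ is a random real distribution whose coefficients $\hat X(k)$ are centred Gaussians with $\E|\hat X(k)|^2=\sigma^2(k)$, circular for $k\neq0$, and independent apart from the relation $\hat X(-k)=\overline{\hat X(k)}$. An \emph{$E$-valued GFS} $X=\sum_aX^a\sv_a$ has $m$ independent components with this law.
\end{definition}

Polynomial growth only expresses that $X$ is a distribution. By a \emph{Gaussian trigonometric polynomial} we mean a centred stationary Gaussian field $Z$ with values in $E$ and finitely many Fourier modes. Its components may be correlated. Stationarity implies that $\E[\hat Z(k)\otimes\hat Z(l)]=0$ unless $l=-k$. By Jensen's inequality and the equivalence of Gaussian moments,
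\begin{equation}\label{eq:Gauss}
\E|Z|_p^2\leq\big(\E|Z(0)|^p\big)^{2/p}\lesssim\sum_k\E|\hat Z(k)|^2\;,\qquad2\leq p<\infty\;.
\end{equation}

\begin{definition}[The coupling of~\cite{Che}]\label{def:Y}
Suppose $B$ is not a total derivative. After relabelling coordinates, there are $a\neq b$ with $A^1(\sv_a,\sv_b)\neq0$. Define $Y^b$ by $\hat Y^b(k)=\mbi\sgn(k_1)\hat X^a(k)$ if $k_1\neq0$ and $\hat Y^b(k)=\hat X^a(k)$ if $k_1=0$. For $c\neq b$, let the $Y^c$ be independent copies of $X^c$, independent of $X$.
\end{definition}

\subsection{Assumptions on the equation and the variances}

\begin{assumption}\label{ass:cone}
There are indices $a\neq b$ and a linear map $L\colon E\to\R$ such that
\[
\sum_{k\in\Gamma}\frac{\sigma^2(k)}{|k|}=\infty\;,\qquad\text{where}\quad\Gamma=\{k\in\Z^d\setminus\{0\}:L(A_k(\sv_a,\sv_b))\geq|k|\}\;.
\]
\end{assumption}

\begin{lemma}\label{lem:cone}
Assumption~\ref{ass:cone} follows from~\eqref{eq:div} together with \ref{h:a} or \ref{h:b}. It also holds if $B$ is not a total derivative and $\sigma^2$ obeys the lower bound in~\eqref{eq:window}.
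\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite family of linear forms $\xi\mapsto\pm\langle A_\xi(\sv_a,\sv_b),\sv_c\rangle$. Under~\ref{h:b}, $\max_{F\in\mathcal F}F(\xi)$ is a norm on $\R^d$. Under~\ref{h:a}, so is $\max_{F,\pi}F(\pi\xi)$, where $\pi$ runs over the signed permutations, because the orbit of a non-zero vector spans $\R^d$. Thus, for some $c>0$, the set $\Z^d\setminus\{0\}$ is covered by the cones $\{F(k)\geq c|k|\}$, together with their images under the maps $\pi$ in case~\ref{h:a}. The series diverges on one of these finitely many sets, and in case~\ref{h:a} it is invariant under each $\pi$. For the last claim, apply case~\ref{h:a} to a radial minorant of $\sigma^2$.
\end{proof}

\begin{example}\label{ex:YM}
Let $\mathfrak g$ be a non-Abelian finite-dimensional Lie algebra and $E=\mathfrak g^d$. The DeTurck--Yang--Mills heat flow is
\[
\partial_tu^j=\Delta u^j+\sum_{i=1}^d\big[u^i,\,2\partial_iu^j-\partial_ju^i+[u^i,u^j]\big]\;,\qquad1\leq j\leq d\;.
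\]
For $g,g'\in\mathfrak g$, $y^j=\xi_jg$ and $z^j=\xi_jg'$, one finds $A_\xi(y,z)^j=2|\xi|^2\xi_j[g,g']$. Hence~\ref{h:b} holds and $E_0=[\mathfrak g,\mathfrak g]^d$.
\end{example}

\begin{remark}\label{rem:degenerate}
Without \ref{h:a} or \ref{h:b}, no criterion in terms of $B$ and $\sigma^2$ alone can exist. Take $d=2$, $m=3$ and $B(u,Du)=u^1\partial_1u^2\,\sv_3$. Let $\sigma^2(k)=|k|^2$ if $k_1=0$, and $\sigma^2(k)=0$ otherwise. For every coupling, $u^{(N)}$ is constant in the first space variable, so the term $B$ vanishes. If $P=0$, then $\Pi_0u^{(N)}_t=0$ although~\eqref{eq:div} holds. If $P(u)=(u^1)^2\sv_3$ and $Y=X$, then
\[
\Pi_0u^{(N)}_t=2\sum_{0<|k|\leq N}|\hat X^1(k)|^2\,\frac{1-e^{-2t|k|^2}}{|k|^2}\,\sv_3\;,
\]
which diverges almost surely for each $t>0$.
\end{remark}

\subsection{Main results}

The two halves of Theorem~\ref{thm:dichotomy} come from the next two statements.

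\begin{theorem}\label{thm:as}
Let $X$ be an $E$-valued GFS satisfying Assumption~\ref{ass:cone}. There exist $Y\eqlaw X$, obtained from $X$ by a deterministic Fourier multiplier, and deterministic $T_N\to0$, such that the following holds on an event of probability one. For every $x\in C^\infty(\T^d,E)$, the solution with $u_0=x+X^N+Y^N$ exists on $[0,T_N]$ for all large $N$, and $|\Pi_0u_{T_N}|\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:LWP}
Let $p\in(2d,\infty]$. For every ball in $B^{-1/2}_{p,2}$ there is $T>0$ such that the solution map of~\eqref{eq:PDE} is defined on $[0,T]$ for all smooth data in the ball, and extends to a Lipschitz map from the ball to $C([0,T],B^{-1/2}_{p,2})$.
\end{theorem}

Theorem~\ref{thm:rough} is a consequence of a non-asymptotic estimate. For $T\in(0,1]$ set
\[
\omega_T(k)=\min\{T,\,T^{1/2}|k|^{-1}\}\;,\qquad\rho_T(k)=\min\{T|k|,\,|k|^{-1}\}\;,
\]
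with $\omega_T(0)=T$ and $\rho_T(0)=0$. For a Gaussian trigonometric polynomial $Z$, define
\[
G_T=\sum_k\omega_T(k)\,\E|\hat Z(k)|^2\;,\quad V_T=\sum_k\rho_T(k)\,\E|\hat Z(k)|^2\;,\quad I_T=\int_0^T\E\,\Pi_0B(\CP_tZ,D\CP_tZ)\mrd t\;.
\]
Here $I_T$ is the expected drift of the mean, $V_T$ bounds $|I_T|$ up to a constant, and $G_T$ measures the strength of the non-linearity on $[0,T]$.

\begin{theorem}\label{thm:quant}
For every $\eps\in(0,1)$ there are $C,c>0$, depending only on $\eps,d,m,B,P$, with the following property. Let $Z$ be a Gaussian trigonometric polynomial and let $T\in(0,1]$ satisfy
\begin{equation}\label{eq:quant_hyp}
G_T\leq T^\eps\;,\qquad|I_T|\geq\max\{1,\,T^{\eps/2}V_T\}\;.
\end{equation}
Then, for all $\lambda>0$, the solution with $u_0=Z$ satisfies
\[
\P\big[u\text{ exists on }[0,T]\text{ and }|\Pi_0u_T|\geq\lambda|I_T|\big]\geq1-C(\lambda+T)^c\;.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
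Part (i) follows from Lemma~\ref{lem:cone} and Theorem~\ref{thm:as}. For (ii), fix $p\in(2d,\infty)$. Applying~\eqref{eq:Gauss} to each Littlewood--Paley block gives, for $1\leq M<N$,
\[
\E|X^N-X^M|^2_{B^{-1/2}_{p,2}}\lesssim\sum_{M<|k|\leq N}\frac{\sigma^2(k)}{|k|}\;.
\]
So the martingale $X^N$ converges in $B^{-1/2}_{p,2}$ in mean square, and hence almost surely by Doob's inequality. The same is true of $Y^N$. Now use Theorem~\ref{thm:LWP} and $B^{-1/2}_{p,2}\subset H^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Banach}]
The second claim was shown in the previous proof. For the first, it is enough to treat smooth $x$. Take $Y$ from Theorem~\ref{thm:as} and put $Z=X+Y$. Both $X^N$ and $Y^N$ converge in $\CI^m$ in probability, so there is $M$ with $\P[\|Z^N-Z^M\|<\delta]>\frac12$ for all $N\geq M$. The exceptional set in Theorem~\ref{thm:as} does not depend on $x$, so we may apply that theorem to the smooth function $x-Z^M$. For large $N$, the datum $u_0=x+Z^N-Z^M$ then has the required properties with positive probability.
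\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Besov}]
(i) Set $\sigma^2(k)=2^j/j$ if $k$ lies on a coordinate axis and $|k|=2^j$ with $j\geq1$, and $\sigma^2(k)=0$ otherwise. These variances are symmetric and satisfy~\eqref{eq:div}. Each Littlewood--Paley block contains boundedly many of the modes, so for $2<q'<\infty$
\[
\E|X-X^N|^{q'}_{B^{-1/2}_{\infty,q'}}\lesssim\sum_{2^j>N}j^{-q'/2}\longrightarrow0\;.
\]
Every space in (i) contains $B^{-1/2}_{\infty,q'}$ for some such $q'$, and Corollary~\ref{cor:Banach} applies.

(ii) If $p>2d$, take $r=p$. If $p\leq2d$, then $s-\frac dp+\frac dr>-\frac12$ for $r$ slightly larger than $2d$, and we use the Besov embedding. In both cases Theorem~\ref{thm:LWP} applies.
\end{proof}

The remaining sections are organised as follows. Section~\ref{sec:det} constructs the solution as a power series in the datum and proves Theorem~\ref{thm:LWP}. For rough data the second term of the series need not dominate, since the mean of the cubic term may be far larger. We therefore keep many terms, enough to make the remainder small. Section~\ref{sec:exp} shows that the resulting polynomial in $Z$ has \emph{expectation} close to $I_T$. In Section~\ref{sec:proofs}, an anti-concentration inequality turns this into Theorems~\ref{thm:quant} and~\ref{thm:rough}, and a pathwise argument gives Theorem~\ref{thm:as}. Section~\ref{sec:shift} contains the proof of Theorem~\ref{thm:shift}.

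\section{Deterministic bounds}\label{sec:det}

In this section $p\in(2d,\infty]$ is fixed, and
\[
\theta=\frac d{2p}\;,\qquad\mu=\frac14-\theta>0\;.
\]
All constants are uniform in $T\in(0,1]$.

We first make $P$ homogeneous. Let $\bar E=\R\sv_0\oplus E$, and write $\bar f=\sv_0+f$ for $E$-valued $f$. Extend $B$ to $\bar E$ by ignoring the $\sv_0$ coordinate, and choose a trilinear map $\tilde P\colon\bar E^3\to E$ with $\tilde P(\bar y,\bar y,\bar y)=P(y)$. With $(\CD F)_t=\int_0^t\CP_{t-s}F_s\mrd s$, the mild form of~\eqref{eq:PDE} is
\begin{equation}\label{eq:mild}
\bar u=\CP\bar u_0+\CD\big[B(\bar u,D\bar u)+\tilde P(\bar u,\bar u,\bar u)\big]\;.
\end{equation}
For $f\colon(0,T]\to W^{1,p}$ put $n_t(f)=|f_t|_p+t^{1/2}|Df_t|_p$, where $W^{1,\infty}$ is read as $C^1$. Let $\CX_T$ and $\CY_T$ be the spaces of continuous functions on $(0,T]$, with values in $W^{1,p}$ and $L^{p/2}$ respectively, for which
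\[
|f|_{\CX_T}=\sup_{t\leq T}t^{1/4}n_t(f)+\Big(\int_0^Tt^{-1/2}n_t(f)^2\mrd t\Big)^{1/2}\;,\qquad
|F|_{\CY_T}=\sup_{t\leq T}t|F_t|_{p/2}+\int_0^T|F_t|_{p/2}\mrd t
\]
are finite. Initial data are measured by
\[
[f]_T=\Big(\int_0^Tt^{-1/2}|\CP_tf|_p^2\mrd t\Big)^{1/2}\;.
\]

\begin{lemma}\label{lem:basic}
The following estimates hold:
\begin{gather}
|\CP f|_{\CX_T}\lesssim[f]_T\leq[f]_1\lesssim|f|_{B^{-1/2}_{p,2}}\;,\label{eq:lin}\\
|\CD F|_{\CX_T}\lesssim T^\mu|F|_{\CY_T}\;,\qquad\sup_{t\leq T}|(\CD F)_t|_{p/2}\leq|F|_{\CY_T}\;,\label{eq:Duh}\\
|B(f,Dg)|_{\CY_T}\lesssim|f|_{\CX_T}|g|_{\CX_T}\;,\qquad|\tilde P(f,g,h)|_{\CY_T}\lesssim T^\mu|f|_{\CX_T}|g|_{\CX_T}|h|_{\CX_T}\;.\label{eq:prod}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:heat}, $n_t(\CP f)\lesssim|\CP_{t/2}f|_p$. Since $s\mapsto|\CP_sf|_p$ is non-increasing, we also have $t^{1/4}|\CP_{t/2}f|_p\lesssim[f]_{t/2}$. These give the first bound in~\eqref{eq:lin}. The last one follows from Schur's test in $L^2((0,1),\mathrm dt/t)$, applied to
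\[
t^{1/4}|\CP_tf|_p\lesssim\sum_{\ell\geq-1}(4^\ell t)^{1/4}e^{-c4^\ell t}\,2^{-\ell/2}|\Delta_\ell f|_p\;.
\]

Next, \eqref{eq:heat} with $r=p/2$ gives
\[
n_t(\CD F)\lesssim\int_0^tt^{1/2}(t-s)^{-1/2-\theta}|F_s|_{p/2}\mrd s\lesssim t^{-\theta}|F|_{\CY_T}\;,
\]
where we use the integral part of $|F|_{\CY_T}$ for $s<t/2$ and the supremum part for $s>t/2$. As $\theta<\frac14$, the first bound in~\eqref{eq:Duh} follows. The second holds because $\CP_t$ is a contraction on $L^{p/2}$.

H\"older's inequality gives $|B(f_t,Dg_t)|_{p/2}\lesssim t^{-1/2}n_t(f)n_t(g)$, and the first bound in~\eqref{eq:prod} follows by Cauchy--Schwarz. Finally, the identity $f_t=\CP_tf_t-\int_0^t\operatorname{div}\CP_sDf_t\mrd s$ and~\eqref{eq:heat} show that
\[
|f_t|_\infty\lesssim t^{-\theta}n_t(f)\leq t^{\mu-1/2}|f|_{\CX_T}\;.
\]
Hence $|\tilde P(f_t,g_t,h_t)|_{p/2}\lesssim T^\mu|f|_{\CX_T}\,t^{-1/2}n_t(g)n_t(h)$, and we conclude as before.
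\end{proof}

Define $n$-linear maps $M_n$ by $M_1(f)=\CP f$ and, for $n\geq2$,
\begin{equation}\label{eq:Mn}
M_n=\sum_{i+j=n}\CD\big[B(M_i,DM_j)\big]+\sum_{i+j+l=n}\CD\big[\tilde P(M_i,M_j,M_l)\big]\;.
\end{equation}
Here $i,j,l\geq1$, and the arguments $f_1,\ldots,f_n$ are distributed among the factors from left to right. We write $M_n(f)=M_n(f,\ldots,f)$. Grouping the frequencies $k$ and $-k$ shows that, for a real trigonometric polynomial $f$,
\begin{equation}\label{eq:M2}
\Pi_0M_2(f)_T=\int_0^T\Pi_0B(\CP_tf,D\CP_tf)\mrd t=\frac\mbi4\sum_{k\neq0}\frac{1-e^{-2T|k|^2}}{|k|^2}A_k\big(\overline{\hat f(k)},\hat f(k)\big)\;.
\end{equation}

\begin{proposition}\label{prop:series}
There is $C_1\geq1$ such that, for all $n\geq1$,
\begin{equation}\label{eq:Mn_bound}
|M_n(f_1,\ldots,f_n)|_{\CX_T}\leq C_1^n\,T^{(n-1)\mu}\prod_{j=1}^n[f_j]_T\;.
\end{equation}
If $u_0$ is smooth and $T^\mu[\bar u_0]_T\leq(2C_1)^{-1}$, then the solution exists on $[0,T]$ and $\bar u=\sum_{n\geq1}M_n(\bar u_0)$ in $\CX_T$.
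\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic} and induction, \eqref{eq:Mn_bound} holds with $C_1^n$ replaced by $a_n$, where $a_1=C_0$ and
\[
a_n=C_0\sum_{i+j=n}a_ia_j+C_0\sum_{i+j+l=n}a_ia_ja_l
\]
for a suitable $C_0$. These are the Taylor coefficients of the analytic solution $y(z)$ of $y=C_0(z+y^2+y^3)$ with $y(0)=0$. Hence $a_n\leq C_1^n$ for some $C_1$.

Under the smallness condition the series converges absolutely in $\CX_T$, and its sum solves~\eqref{eq:mild}. By Lemma~\ref{lem:basic}, two solutions of~\eqref{eq:mild} in $\CX_T$ agree for a short time. They then agree on $(0,T]$, by restarting the equation from bounded data. So the sum coincides with the smooth solution for as long as the latter exists. The sum is bounded in $L^\infty$ away from $t=0$, and a smooth solution can be continued while it stays bounded. Thus the smooth solution exists on $[0,T]$.
\end{proof}

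\begin{proof}[Proof of Theorem~\ref{thm:LWP}]
By~\eqref{eq:lin}, the smallness condition holds on a given ball once $T$ is small. By~\eqref{eq:Mn_bound} and multilinearity, $u_0\mapsto\bar u\in\CX_T$ is Lipschitz there. By~\eqref{eq:Duh} and~\eqref{eq:prod}, so is $u_0\mapsto u-\CP u_0\in C([0,T],L^{p/2})$. It remains to note that $|f|_{B^{-1/2}_{p,2}}\lesssim|f|_{p/2}$, since $d/p<\frac12$.
\end{proof}

\begin{lemma}\label{lem:second}
For each smooth $x$ there is $C_x$ with the following property. If $z$ is smooth and $C_xT^\mu(1+[z]_1)\leq1$, then the solution with $u_0=x+z$ exists on $[0,T]$ and
\[
|u_T-\CP_T(x+z)-M_2(z)_T|_{p/2}\leq C_xT^\mu(1+[z]_1)^3\;.
\]
\end{lemma}

\begin{proof}
Put $K=1+[z]_1$ and let constants depend on $x$. Proposition~\ref{prop:series} gives existence, together with $|\bar u|_{\CX_T}\lesssim K$ and $|\bar u-\CP\bar u_0|_{\CX_T}\lesssim T^\mu K^2$. Also $|\CP\bar x|_{\CX_T}\lesssim T^{1/4}\leq T^\mu$, so $|\bar u-\CP z|_{\CX_T}\lesssim T^\mu K^2$. By~\eqref{eq:prod}, the forcing in~\eqref{eq:mild} differs from $B(\CP z,D\CP z)$ by $O(T^\mu K^3)$ in $\CY_T$. Now apply the second bound in~\eqref{eq:Duh}.
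\end{proof}

We also record that $\int_0^Tt^{-1/2}e^{-2t|k|^2}\mrd t\lesssim T^{-1/2}\omega_T(k)$. Hence $[e_k]_T^2\lesssim T^{-1/2}\omega_T(k)$ for every $p$. If $p<\infty$, then~\eqref{eq:Gauss} shows that every Gaussian trigonometric polynomial satisfies
\begin{equation}\label{eq:Znorm}
\E[Z]_T^2\lesssim T^{-1/2}G_T\;.
\end{equation}

\section{Expectation of the higher order terms}\label{sec:exp}

We first evaluate $M_n$ on plane waves. The second bound below reflects that every term of even degree contains a derivative. It is needed because $T^{-1/2}\omega_T(k)$ is much larger than $\rho_T(k)$ at low frequencies.

\begin{lemma}\label{lem:waves}
Let $f_j=y_je_{k_j}$ for $1\leq j\leq n$, where $y_j\in\bar E\otimes\C$ and $|y_j|\leq1$. Put $K=\max_j|k_j|$. Then
\begin{equation}\label{eq:wave1}
|M_n(f_1,\ldots,f_n)_T|_\infty\leq C_n\,T^{-1/2}\prod_{j=1}^n\omega_T(k_j)^{1/2}\;.
\end{equation}
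If $n$ is even and $K\leq T^{-1/2}$, then also
\begin{equation}\label{eq:wave2}
|M_n(f_1,\ldots,f_n)_T|_\infty\leq C_n\,KT^{n/2}\;.
\end{equation}
\end{lemma}

\begin{proof}
Use~\eqref{eq:Mn_bound} with $p=\infty$, so that $\mu=\frac14$. The left side of~\eqref{eq:wave1} is at most
\[
T^{-1/4}|M_n(f_1,\ldots,f_n)|_{\CX_T}\leq C_1^n\,T^{-1/2}\prod_jT^{1/4}[f_j]_T\;,
\]
and $T^{1/4}[f_j]_T\lesssim\omega_T(k_j)^{1/2}$.

For~\eqref{eq:wave2}, put $\kappa=KT^{1/2}\leq1$. We claim that $\sup_{t\leq T}|(M_n)_t|_\infty$ is $O(T^{(n-1)/2})$ for odd $n$ and $O(\kappa T^{(n-1)/2})$ for even $n$. This is clear for $n=1$, and we proceed by induction in~\eqref{eq:Mn}. Each $M_j$ is a single plane wave with frequency of length at most $jK$. So a bilinear term is
\[
O(T\cdot K\cdot T^{(n-2)/2})=O(\kappa T^{(n-1)/2})\;.
\]
A trilinear term is $O(T\cdot T^{(n-3)/2})$. If $n$ is even, one of $i,j,l$ is even, which gives it a further factor $\kappa$.
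\end{proof}

\begin{lemma}\label{lem:expect}
Let $\eps\in(0,1)$ and let $Z$ be a Gaussian trigonometric polynomial with $G_T\leq T^\eps$. Then, for $n\geq2$,
\[
\big|\E\,\Pi_0M_n(\bar Z)_T-\mathbf 1_{n=2}\,I_T\big|\leq C_n\big(T^{\eps/2}+T^\eps V_T\big)\;.
\]
\end{lemma}

\begin{proof}
Write $\varsigma(k)=\E|\hat Z(k)|^2$. Insert $\bar Z=\sv_0e_0+\sum_k\hat Z(k)e_k$ into $M_n$ and apply Wick's formula. This produces boundedly many terms. Each is indexed by a choice of $r$ disjoint pairs among the $n$ slots, with $0\leq2r\leq n$, and by the vector components placed in the paired slots. By stationarity, each term is bounded by
\[
\sum_{k_1,\ldots,k_r}\varsigma(k_1)\cdots\varsigma(k_r)\,|M_n(f_1,\ldots,f_n)_T|_\infty\;,
\]
where the $j$th pair of slots holds unit plane waves with frequencies $k_j$ and $-k_j$, and the unpaired slots hold $\sv_0e_0$.

If $2r<n$, then~\eqref{eq:wave1} and $\omega_T(0)=T$ bound this by a multiple of
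\[
T^{(n-2r-1)/2}G_T^r\leq T^{\eps(n-1)/2}\leq T^{\eps/2}\;.
\]
The terms with $n=2r=2$ add up to $\E\,\Pi_0M_2(Z)_T=I_T$.

Suppose finally that $n=2r\geq4$. At the cost of a factor $r$, we may assume that $|k_1|$ is the largest of the $|k_j|$. We claim that
\[
|M_n(f_1,\ldots,f_n)_T|_\infty\lesssim\rho_T(k_1)\prod_{j=2}^r\omega_T(k_j)\;.
\]
If $|k_1|>T^{-1/2}$, this is~\eqref{eq:wave1}, since then $T^{-1/2}\omega_T(k_1)=\rho_T(k_1)$. Otherwise it is~\eqref{eq:wave2}, since then $\rho_T(k_1)=T|k_1|$ and $\omega_T(k_j)=T$ for all $j$. Summing over the frequencies gives a multiple of $V_TG_T^{r-1}\leq T^\eps V_T$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:quant}, \ref{thm:rough} and~\ref{thm:as}}\label{sec:proofs}

We use the inequality of Carbery and Wright~\cite[Thm.~8]{CW} in the following form. There is an absolute constant $C$ such that every non-zero real polynomial $Q$ of degree at most $J$ in finitely many jointly Gaussian variables satisfies
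\begin{equation}\label{eq:CW}
\P\big[|Q|\leq\lambda\,\E|Q|\big]\leq CJ\lambda^{1/J}\;,\qquad\lambda>0\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By enlarging $C$, we may assume that $T$ is smaller than any given constant depending on $\eps,d,m,B,P$. Take $p=4d/\eps$, so that $\theta=\eps/8$, and let $J=\lceil6/\eps\rceil$. By~\eqref{eq:Znorm},
\[
\E\big(T^\mu[\bar Z]_T\big)^2\lesssim T^{-2\theta}(G_T+T)\lesssim T^{3\eps/4}\;.
\]
So the event $\Omega_0=\{T^\mu[\bar Z]_T\leq T^{\eps/4}\}$ has probability $1-O(T^{\eps/4})$. On $\Omega_0$, Proposition~\ref{prop:series} shows that $u$ exists on $[0,T]$. Define
\[
\mathbf Q=\Pi_0Z+\sum_{n=2}^J\Pi_0M_n(\bar Z)_T\;.
\]
On $\Omega_0$ we have, by~\eqref{eq:Mn_bound} and for small $T$,
\[
|\Pi_0u_T-\mathbf Q|\leq T^{-1/4}\sum_{n>J}|M_n(\bar Z)|_{\CX_T}\leq T^{-1/2}\sum_{n>J}(C_1T^{\eps/4})^n\leq T\;.
\]
Lemma~\ref{lem:expect} and~\eqref{eq:quant_hyp} give $|\E\mathbf Q-I_T|\lesssim T^{\eps/2}|I_T|$. Hence $Q=\langle\mathbf Q,I_T\rangle/|I_T|$, which is a polynomial of degree at most $J$ in the coefficients of $Z$, satisfies $\E|Q|\geq|I_T|/2$. If $\Omega_0$ occurs and $|\Pi_0u_T|<\lambda|I_T|$, then
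\[
|Q|\leq(\lambda+T)|I_T|\leq2(\lambda+T)\,\E|Q|\;.
\]
By~\eqref{eq:CW}, this has probability $O((\lambda+T)^{1/J})$. Since $1/J\leq\eps/4$, the theorem holds with $c=1/J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Let $Z=X^N+Y^N$. Then $\E|\hat Z(k)|^2=2m\sigma^2(k)$ for $|k|\leq N$. Among distinct components of $Z$, only $Z^a$ and $Z^b$ are correlated, and
\[
\E A_k\big(\overline{\hat Z(k)},\hat Z(k)\big)=2\mbi\sgn(k_1)\,\sigma^2(k)\,A_k(\sv_a,\sv_b)\;,\qquad\sgn(0)=0\;.
\]
Insert this into~\eqref{eq:M2}. Invariance of $\sigma^2$ under sign changes removes the contributions of $A^2,\ldots,A^d$, and leaves
\[
I_T=-\frac12A^1(\sv_a,\sv_b)\sum_{0<|k|\leq N}\frac{1-e^{-2T|k|^2}}{|k|^2}\,|k_1|\,\sigma^2(k)\;.
\]
By invariance under permutations, $|k_1|$ can be replaced by $\frac1d\sum_i|k_i|\asymp|k|$. Therefore
\begin{equation}\label{eq:IV}
|I_T|\asymp V_T\qquad\text{uniformly in }N\text{ and }T\;.
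\end{equation}

Choose $\gamma\geq1$ with $\sum_{|k|\leq R}\sigma^2(k)\lesssim R^\gamma$ for $R\geq1$. If $R\leq T^{-1/2}$ and $|k|>R$, then $\omega_T(k)\leq\rho_T(k)/R$. Splitting the sum defining $G_T$ at $R=T^{-1/(2\gamma)}$ gives
\begin{equation}\label{eq:GV}
G_T\lesssim T^{1/2}+T^{1/(2\gamma)}V_T\;.
\end{equation}
For fixed $N$, the function $T\mapsto V_T$ is continuous and non-decreasing. For fixed $T$, \eqref{eq:div} gives $V_T\to\infty$ as $N\to\infty$. So for large $N$ there is a unique $T_N\in(0,1)$ with $V_{T_N}=T_N^{-1/(4\gamma)}$, and $T_N\to0$. By~\eqref{eq:IV} and~\eqref{eq:GV}, condition~\eqref{eq:quant_hyp} holds for large $N$ with $T=T_N$ and $\eps=1/(8\gamma)$. Theorem~\ref{thm:quant} with $\lambda=|I_{T_N}|^{-1/2}$ gives the first claim with $L_N=|I_{T_N}|^{1/2}$.

Now let $\sigma^2(k)\asymp|k|^{2\alpha-d}$, and take instead $T_N=N^{-2\max\{\alpha,1\}-\eta}$, where $0<\eta<\min\{2\alpha-1,1\}-\beta$. Since $T_N\leq N^{-2}$,
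\[
G_{T_N}\asymp T_NN^{2\alpha}\leq N^{-\eta}\;,\qquad V_{T_N}\asymp T_NN^{2\alpha+1}=N^{\min\{2\alpha-1,1\}-\eta}\;.
\]
So~\eqref{eq:quant_hyp} holds for large $N$ and a small fixed $\eps$, and we take $\lambda=N^\beta/|I_{T_N}|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Let $a,b,L,\Gamma$ be as in Assumption~\ref{ass:cone}, and note that $\Gamma$ and $-\Gamma$ are disjoint. Take $p=4d$, so that $\mu=\frac18$.

\emph{Step 1: the coupling.} List $\Gamma$ as $k^1,k^2,\ldots$ in order of non-decreasing length, and define recursively
\[
s(k^j)=\min\Big\{1,\;\frac{\sigma^2(k^j)}{|k^j|},\;\log|k^j|-\sum_{i<j}s(k^i)\Big\}\geq0\;.
\]
Then $S_R=\sum_{k\in\Gamma,|k|\leq R}s(k)$ satisfies $S_R\leq\log R$ for $R\geq1$. Moreover $S_R\to\infty$. Indeed, otherwise the third entry of the minimum would eventually exceed $1$, so that $\sum_\Gamma\min\{1,\sigma^2(k)/|k|\}$ would converge, contrary to Assumption~\ref{ass:cone}.

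Put $\zeta=(\sv_a-\mbi\sv_b)/\sqrt2$. For $k\in\Gamma$, choose $\lambda_k\in\C$ with $|\lambda_k|=1$ and $|1+\lambda_k|^2\sigma^2(k)=|k|s(k)$. This is possible because $|k|s(k)\leq\sigma^2(k)$. Let $U_k$ be the unitary map of $\C^m$ which equals $\lambda_k$ on $\C\zeta$ and $-1$ on $\zeta^\perp$. Set $U_{-k}=\overline{U_k}$ for $k\in\Gamma$, and $U_k=-1$ for $k\notin\Gamma\cup(-\Gamma)$. Then $\hat Y(k)=U_k\hat X(k)$ defines a field $Y\eqlaw X$, and
\[
Z:=X+Y=2\operatorname{Re}\sum_{k\in\Gamma}g_k\,\zeta\,e_k\;,
\]
where the $g_k$ are independent circular Gaussians with $\E|g_k|^2=|k|s(k)$. Put $\Sigma_R=\sum_{k\in\Gamma,|k|\leq R}|g_k|^2/|k|$. Since $A_k(\bar\zeta,\zeta)=-\mbi A_k(\sv_a,\sv_b)$, the identity~\eqref{eq:M2} gives
\begin{equation}\label{eq:drift_lower}
L\big(\Pi_0M_2(Z^N)_T\big)\geq\sum_{k\in\Gamma,\,|k|\leq N}\frac{1-e^{-2T|k|^2}}2\,\frac{|g_k|^2}{|k|}\geq\frac13\big(\Sigma_N-\Sigma_{T^{-1/2}}\big)\;.
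\end{equation}

\emph{Step 2: two almost sure bounds.} The summands of $\Sigma_R$ are independent, with mean $s(k)\leq1$ and variance $s(k)^2\leq s(k)$. Since $\sum_js(k^j)\big(1+\sum_{i\leq j}s(k^i)\big)^{-2}<\infty$, Kolmogorov's strong law gives
\begin{equation}\label{eq:SLLN}
\Sigma_R/S_R\to1\qquad\text{almost surely}\;.
\end{equation}
By~\eqref{eq:Znorm}, $\E[Z^N]_1^2\lesssim S_N$. Let $N_j$ be the largest integer $N$ with $S_N<2^j$. The sequence $[Z^N]_1$ is a submartingale, so Doob's inequality gives $\P[\max_{N\leq N_j}[Z^N]_1>2^{j-1}]\lesssim2^{-j}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:as_norm}
[Z^N]_1\leq S_N\qquad\text{for all large }N\;.
\end{equation}

\emph{Step 3: conclusion.} Work on the event where~\eqref{eq:SLLN} and~\eqref{eq:as_norm} hold, and set $T_N=(1+S_N)^{-32}$. Then $T_N^\mu(1+[Z^N]_1)^3\to0$. For any smooth $x$, Lemma~\ref{lem:second} shows that the solution from $x+Z^N$ exists on $[0,T_N]$ for large $N$, and that
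\[
\Pi_0u_{T_N}=\Pi_0x+\Pi_0M_2(Z^N)_{T_N}+o(1)\;.
\]
By~\eqref{eq:SLLN} and $S_R\leq\log R$, we have $\Sigma_{T_N^{-1/2}}=O(\log S_N)$. So~\eqref{eq:drift_lower} yields $L(\Pi_0u_{T_N})\geq S_N/4$ for all large $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shift}}\label{sec:shift}

We again take $p=4d$.

\emph{Step 1: reduction to a short time.} We have $[f]_1\lesssim|f|_{p/2}$ by~\eqref{eq:heat}. So Proposition~\ref{prop:series} shows that smooth data close to $w_0$ in $L^{p/2}$ give solutions close to $w$ in $W^{1,p}\subset L^\infty$ at a small positive time. From then on, classical continuous dependence on bounded data applies. Hence there is $\eta>0$ such that every smooth $f$ with $|f-w_0|_{p/2}<\eta$ generates a solution on $[0,t_1]$ within $\delta/2$ of $w$ in $C([t_0/2,t_1],C^1)$. Also, $|w_{t-T}-w_t|_{C^1}<\delta/2$ on $[t_0,t_1]$ for all small $T$. It is therefore enough to find, for each sufficiently small $T$, a smooth $z$ with $\|z\|<\delta$ such that the solution from $x+z$ exists on $[0,T]$ and $|u_T-w_0|_{p/2}<\eta$.

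Choose an $E_0$-valued trigonometric polynomial $h$ with $|x+h-w_0|_{p/2}<\eta/2$. Using $4\phi=(\phi+1)^2-(\phi-1)^2$ and the antisymmetry of $A^i$, we can write $h$ as a finite sum
\[
h=\sum_j\phi_j^2\,A^{i_j}(y_j,y_j')\;,
\]
with real trigonometric polynomials $\phi_j$ and vectors $y_j,y_j'\in E$.

\emph{Step 2: the perturbation.} For large $R$, let $\Lambda_j=\{k\in\Z^d:R\leq|k|\leq R^2,\ k_{i_j}>0\}$ and $b_k=c_R|k|^{(1-d)/2}$. Here $c_R$ is fixed by $\sum_{k\in\Lambda_j}b_k^2k_{i_j}/(2|k|^2)=1$, so that $c_R^2\asymp1/\log R$. With independent standard circular Gaussians $g_{j,k}$ and $\zeta_j=(y_j-\mbi y_j')/\sqrt2$, put
\[
W_j=2\operatorname{Re}\sum_{k\in\Lambda_j}b_k\,g_{j,k}\,\zeta_j\,e_k\;,\qquad z=\sum_j\phi_jW_j\;.
\]
Expanding the $\phi_j$ in Fourier series, each component of $z$ is a sum of boundedly many real GFSs $\Xi$. Each $\Xi$ has spectrum in $\{R/2<|k|\leq2R^2\}$ and variances $O(|k|^{1-d}/\log R)$. By~\eqref{eq:Znorm}, $\E[z]_1^2$ is bounded uniformly in $R$.

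For large $R$, the variances of $\Xi$ are at most $\sigma^2$. Thus, if $X$ is a real GFS with variances $\sigma^2$, then $X^{2R^2}-X^{R/2}$ has the law of $\Xi+\Xi'$ for an independent real GFS $\Xi'$. Since $2\Xi=(\Xi+\Xi')+(\Xi-\Xi')$ and $\Xi'\eqlaw-\Xi'$, we get for every $\lambda>0$
\[
\P[\|\Xi\|>\lambda]\leq2\,\P[\|X^{2R^2}-X^{R/2}\|>\lambda]\longrightarrow0\;.
\]
Therefore $\|z\|\to0$ in probability as $R\to\infty$.

\emph{Step 3: the quadratic term.} Fix $T$ and $\nu\in\Z^d$. We claim that the $\nu$th Fourier coefficient of $M_2(z)_T$ tends in probability to $e^{-T|\nu|^2}\hat h(\nu)$. This coefficient is a finite sum, over $j,j'$ and $q,q'\in\Z^d$, of the terms
\begin{equation}\label{eq:coef}
\hat\phi_j(q)\hat\phi_{j'}(q')\sum_k\sum_{i=1}^d\mbi\,\psi_i(k)\,B_i\big(\hat W_j(\nu-q-q'-k),\hat W_{j'}(k)\big)\;,
\end{equation}
where, as $|k|\to\infty$,
\[
\psi(k)=(k+q')\int_0^Te^{-(T-s)|\nu|^2-s|\nu-k-q'|^2-s|k+q'|^2}\mrd s=e^{-T|\nu|^2}\frac k{2|k|^2}+o(|k|^{-1})\;.
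\]
Each summand in $k$ is independent of all but boundedly many others. So the variance of~\eqref{eq:coef} is $O(\sum_{|k|\geq R}|k|^{-2d})$, which tends to zero. The expectation vanishes unless $j=j'$ and $q+q'=\nu$. In that case, since $\sum_{k\in\Lambda_j}b_k^2/|k|=O(1)$, it equals $o(1)$ plus $e^{-T|\nu|^2}\hat\phi_j(q)\hat\phi_j(q')$ times
\[
\sum_{k\in\Lambda_j}\frac{b_k^2}{2|k|^2}\,\mbi A_k(\bar\zeta_j,\zeta_j)=\sum_{k\in\Lambda_j}\frac{b_k^2}{2|k|^2}A_k(y_j,y_j')=A^{i_j}(y_j,y_j')\;.
\]
The last equality uses the reflection symmetries of $\Lambda_j$ and the choice of $c_R$. Summing over $j$ and $q+q'=\nu$ proves the claim.

\emph{Step 4: conclusion.} Choose $K$ such that $\P[[z]_1\leq K]\geq\frac12$ for all large $R$. By Lemma~\ref{lem:second}, for every sufficiently small $T$, independently of $R$, the solution from $x+z$ exists on $[0,T]$ whenever $[z]_1\leq K$, and
\[
|u_T-\CP_T(x+z)-M_2(z)_T|_{p/2}+|\CP_T(x+h)-(x+h)|_{p/2}<\eta/4\;.
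\]
Fix such a $T$. On the event $\{[z]_1\leq K\}$, the function $\CP_Tz+M_2(z)_T$ lies in a fixed bounded subset of $W^{1,p}$ by~\eqref{eq:Mn_bound}, and hence in a fixed compact subset of $L^{p/2}$. By Step 3, each of its Fourier coefficients converges in probability to that of $\CP_Th$. So for large $R$, with positive probability,
\[
[z]_1\leq K\;,\qquad\|z\|<\delta\;,\qquad|\CP_Tz+M_2(z)_T-\CP_Th|_{p/2}<\eta/4\;.
\]
For any such realisation, $|u_T-w_0|_{p/2}<\eta$, as required in Step 1.\qed

\end{document}
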